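\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Up}{\varUpsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\ul}{\underline}
\newcommand{\uX}{\underline{\mathcal{X}}}
\newcommand{\uG}{\underline{\mathcal{G}}}
\newcommand{\mmod}{\mathrm{mod}\mbox{-}}
\newcommand{\umod}{\underline{\mathrm{mod}}\mbox{-}}
\newcommand{\Gprj}{\mathrm{Gprj}\mbox{-}}
\newcommand{\uGprj}{\underline{\mathrm{Gprj}}\mbox{-}}
\newcommand{\add}{\mathrm{add}\mbox{-}}
\newcommand{\Ind}{\mathrm{Ind}\mbox{-}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cok}{Cok}
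\DeclareMathOperator{\Aus}{Aus}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rad}{rad}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\begin{document}

\title[Gorenstein projective functors]{Gorenstein projective functors without the Gorenstein hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Gorenstein projective functors on the stable category of any resolving subcategory of modules over any Artin algebra. Up to projective summands, they are the functors extended from a stable category of Gorenstein projective modules. This was known when the Gorenstein projective dimensions in the subcategory are bounded. We also determine the almost split sequences and the whole Auslander-Reiten quiver of the category of these functors. As a special case, Hafezi's description of the Gorenstein projective modules over the stable Auslander algebra of a representation-finite Gorenstein algebra holds for every representation-finite algebra. Finally, in answer to a question of Hafezi, we give a six-dimensional algebra whose Gorenstein projective modules cannot be realized by a module category, even after finitely many indecomposable objects are discarded.
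\end{abstract}

\maketitle

\section{Introduction}
A subcategory of a module category becomes much easier to handle once it is known to differ from an entire module category by only a few objects. A model result of this kind is due to Ringel and Zhang \cite{RZ1}, who related the submodule category of $k[x]/(x^n)$ to the modules over a preprojective algebra. Eir\'iksson \cite{E} extended it to representation-finite self-injective algebras. For a representation-finite \emph{Gorenstein} algebra $\La$, Hafezi \cite[Corollary 1.1]{H} obtained functors
$$\Gprj T_2(\La)\xrightarrow{\ \Psi\ }\mmod\mathsf B\xrightarrow{\ \Up\ }\Gprj\mathsf A.$$
Here $\mathsf A$ is the stable Auslander algebra of $\La$, $\mathsf B$ is its stable Cohen-Macaulay Auslander algebra, and $\mathrm{Gprj}$ stands for the finitely generated Gorenstein projective modules. The functor $\Psi$ kills, and the functor $\Up$ misses, only finitely many indecomposable objects. The Auslander-Reiten quiver of $\mathsf B$ embeds into those of the two outer categories.

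Behind this result lies a classification of the Gorenstein projective functors on the stable category $\uX$ of a contravariantly finite quasi-resolving subcategory $\CX$ \cite[Theorem 4.5]{H}. It assumes that $\CX$ is closed under projective cosyzygies and that $\Om^n(\CX)\subseteq\Gprj\La$ for some $n$. The last assumption comes from the work of Matsui and Takahashi \cite{MT}, which builds on that of Yoshino \cite{Y}. Under their condition $(\mathbf G_n)$, they identified the stable category of Gorenstein projective functors \cite[Theorem 1.4]{MT}. Ogawa \cite{O} generalized their singular equivalence by means of Auslander-Buchweitz approximations. Gorenstein dimensions of stable Auslander algebras have recently been studied in \cite{GHJ}.

The role of the assumption in \cite{H} is easy to explain. A Gorenstein projective functor is a syzygy of arbitrarily high order, so it is presented by high syzygies of modules, and these are Gorenstein projective by hypothesis. For $\CX=\mmod\La$ this argument applies only to Gorenstein algebras. Our aim is to show that the conclusion holds for all Artin algebras.

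Given $\CX$, let $\CG$ consist of the Gorenstein projective modules which belong to $\CX$ together with all their cosyzygies. Let $\CS_\CG(\La)$ be the category of monomorphisms whose source, target and cokernel lie in $\CG$. If $\CX=\mmod\La$, then $\CG=\Gprj\La$ and $\CS_\CG(\La)=\Gprj T_2(\La)$. We write $\Gamma(\CC)$ for the Auslander-Reiten quiver of a category $\CC$.

\begin{theorem}\label{main}
Let $\La$ be an Artin algebra and let $\CX$ be a resolving subcategory of $\mmod\La$, or more generally a subcategory as in Setup \ref{setup}. There are functors
$$\CS_\CG(\La)\xrightarrow{\ \Psi\ }\mmod\uG\xrightarrow{\ \Up\ }\Gprj\uX,$$
where $\Psi$ is the full, dense and objective functor of \cite{H}, with the following properties.
\begin{itemize}
\item[$(1)$] The functor $\Up$ is fully faithful and exact. Every object of $\Gprj\uX$ is the direct sum of an object in its essential image and a projective functor. In particular, $\Up$ induces a triangle equivalence $\umod\uG\simeq\uGprj\uX$.
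\item[$(2)$] The functor $\Up$ induces a bijection on isomorphism classes of almost split sequences. So does $\Psi$, if the sequences ending at objects of the form $(0\to G)$, $(G\xrightarrow{1}G)$ or $(\Om G\hookrightarrow P_G)$ are omitted. If one of the categories $\CG$, $\CS_\CG(\La)$, $\mmod\uG$, $\Gprj\uX$ has almost split sequences, then all four do.
\item[$(3)$] The quiver $\Gamma(\mmod\uG)$ is a full valued subquiver of both $\Gamma(\CS_\CG(\La))$ and $\Gamma(\Gprj\uX)$. The last quiver is obtained as follows. Delete from $\Gamma(\CX)$ the projective vertices and the arrows with both ends in $\CG$. Then glue the result to $\Gamma(\mmod\uG)$ by identifying each vertex $G\in\CG$ with $(-,\ul G)$.
\end{itemize}
\end{theorem}

No finiteness of homological dimensions, contravariant finiteness, or existence of almost split sequences is assumed. Setup \ref{setup} also covers the quasi-resolving subcategories of $\mmod\La$ treated in the theorems of \cite{H} and \cite{MT} quoted above. The gluing rule in $(3)$ adds to \cite[Theorem 6.1]{H} even for Gorenstein algebras: in \cite{H} the arrows at the additional vertices of $\Gamma(\Gprj\uX)$ are worked out only in an example.

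Taking $\CX=\mmod\La$ with $\La$ representation-finite removes the word ``Gorenstein'' from the hypothesis of \cite[Corollary 1.1]{H}. The algebra $\mathsf A$ need no longer be Gorenstein (Example \ref{nakayama}). As another application, an arbitrary stable equivalence preserves Gorenstein projective modules, with one necessary type of exception (Corollary \ref{stable}).

The main new step is Proposition \ref{key}. It says that a functor without projective summands and without extensions by projective functors comes from a short exact sequence which remains exact under $\Hom_\La(-,\La)$. Applied at every position of a complete resolution, this replaces the Gorenstein hypothesis.

At the end of \cite{H}, Hafezi asks whether the Gorenstein projective modules over every Artin algebra can be realized by the module category of some Artin algebra. The word ``realize'' is not defined there. However, each of the two realizations $\Psi$ and $\Up$ displayed in the first paragraph yields a full and dense functor from a module category to the Gorenstein projective modules modulo a single object. Even in this weak sense the answer is negative.

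\begin{theorem}\label{negative}
Let $k$ be a field and $\La=k[x,y,z]/(x^2,xy,y^2,z^2)$. For every Artin algebra $\Delta$ and every $U\in\Gprj\La$, there is no full and dense additive functor $\mmod\Delta\to(\Gprj\La)/\add U$.
\end{theorem}

Section 2 collects the background. Parts $(1)$, $(2)$ and $(3)$ of Theorem \ref{main} are proved in Sections 3, 4 and 5 respectively, and Section 5 also contains examples. Theorem \ref{negative} is proved in Section 6.

\section{Preliminaries}
Throughout, $\La$ is an Artin algebra over a commutative artinian ring $k$, and $\mmod\La$ is the category of finitely generated right modules. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. A morphism in a Krull-Schmidt category is \emph{radical} if none of its components between indecomposable summands is invertible.

We write $P_M\to M$ for the projective cover of $M$ and $\Om M$ for its kernel. The \emph{cosyzygy} $\Om^{-1}M$ is the cokernel of the minimal left approximation of $M$ by projective modules. One always has $\Ext^1_\La(\Om^{-1}M,\La)=0$.

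\subsection{Functor categories}
A subcategory $\CX$ of $\mmod\La$ is \emph{quasi-resolving} if it contains $\La$ and the kernel of every epimorphism between its objects. It is \emph{resolving} if it is also closed under extensions.

Let $\CX$ be quasi-resolving and let $\uX$ be its stable category modulo projectives. The category $\mmod\uX$ of finitely presented contravariant functors on $\uX$ is abelian \cite[Proposition 2.11]{MT}. It is Hom-finite and Krull-Schmidt, it has projective covers, and its projective objects are the functors $(-,\ul X)=\uHom_\La(-,X)|_{\uX}$ with $X\in\CX$. If $\CX=\add M$, then $\mmod\uX$ is equivalent to the module category of $\Aus(\uX)=\ul{\End}_\La(M)$.

A short exact sequence $\delta\colon0\to A\xrightarrow{f}B\xrightarrow{g}C\to0$ with terms in $\CX$ defines a functor $F_\delta=\Cok(-,\ul g)$. By \cite[Proposition 2.7]{MT} it has a projective resolution
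\begin{equation}\label{long}
\cdots\to(-,\ul{\Om B})\xrightarrow{\Om\ul g}(-,\ul{\Om C})\xrightarrow{w}(-,\ul A)\xrightarrow{\ul f}(-,\ul B)\xrightarrow{\ul g}(-,\ul C)\to F_\delta\to0.
\end{equation}
Every morphism of $\uX$ is represented by an epimorphism after a projective module is added to its source. So every object of $\mmod\uX$ has the form $F_\delta$.

We call a functor \emph{reduced} if it has no non-zero projective summand. A morphism between projective functors which factors through a reduced functor is radical, because an invertible component would split off a projective summand.

The following facts are well known; see \cite{AB} and \cite[Lemma 2.2]{MT}.

\begin{lemma}\label{perp}
Let $C,Y\in\mmod\La$ and suppose that $\Ext^1_\La(C,\La)=0$.
\begin{itemize}
\item[$(1)$] For every exact sequence $0\to A\to B\to C\to0$, the sequence $\uHom_\La(C,Y)\to\uHom_\La(B,Y)\to\uHom_\La(A,Y)$ is exact.
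\item[$(2)$] The map $\Om\colon\uHom_\La(C,Y)\to\uHom_\La(\Om C,\Om Y)$ is bijective, and $\Om C$ has no non-zero projective summand.
\end{itemize}
\end{lemma}
\begin{proof}
Part $(1)$ is \cite[Lemma 2.2(2)]{MT}. For $(2)$, note that every map from $\Om C$ to a projective module extends to $P_C$. Applying this to a composite $\Om C\to\Om Y\to P_Y$ gives surjectivity. Let $u\colon C\to Y$ be such that $\Om u$ factors through a projective module. Then $\Om u$ extends to $P_C$, so the pull-back of $P_Y\to Y$ along $u$ splits, and $\ul u=0$. Finally, a projective summand of $\Om C$ would be a summand of $P_C$ contained in its radical.
\end{proof}

\subsection{Gorenstein projective objects}
In an abelian category with enough projectives, an exact complex of projective objects is \emph{totally acyclic} if it remains exact under $\Hom(-,Q)$ for every projective $Q$. The cycles of such complexes are the \emph{Gorenstein projective} objects. They are closed under summands, extensions and kernels of epimorphisms, and they form a Frobenius exact category whose projective-injective objects are the projective objects \cite[Remark 3.4]{MT}. For $\mmod\La$ and $\mmod\uX$ we denote this category by $\Gprj\La$ and $\Gprj\uX$.

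For a quasi-resolving subcategory $\CX$, put
$$\CG=\{G\in\Gprj\La\mid\Om^{-i}G\in\CX\text{ for all }i\geq0\}.$$
Thus $\CG=\CX\cap\Gprj\La$ whenever this intersection is closed under cosyzygies. In general, the image of $\CX\cap\Gprj\La$ in the triangulated category $\uGprj\La$ is closed under summands and cocones, and $\uG$ consists of the objects all of whose shifts lie in this image. Hence $\uG$ is a thick subcategory. It follows that $\CG$ is resolving and is a Frobenius category. Since $\uG$ is triangulated, $\mmod\uG$ is a Frobenius abelian category \cite[Theorem 3.1]{F}.

\subsection{Triangular matrix algebras}\label{triangular}
Modules over the triangular matrix algebra $T_2(\La)$ are identified with morphisms in $\mmod\La$. The category $\CS_\CG(\La)$ is closed under extensions in $\mmod T_2(\La)$. For $\CG=\Gprj\La$ it equals $\Gprj T_2(\La)$; see \cite{EHS,LZ} and \cite[Lemma 2.1]{H}. We often regard its objects as short exact sequences $\delta$ in $\CG$. Its exact sequences are then the termwise exact ones.

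Define $\Psi\colon\CS_\CG(\La)\to\mmod\uG$ by $\Psi\delta=F_\delta$, formed over $\uG$. As a functor on $\CG$, it has the projective resolution
\begin{equation}\label{short}
0\to\Hom_\CG(-,A)\to\Hom_\CG(-,B)\to\Hom_\CG(-,C)\to\Psi\delta\to0.
\end{equation}
Let $\CV$ consist of the direct sums of objects $(0\to G)$ and $(G\xrightarrow{1}G)$. By \cite[Theorem 3.2]{H}, which holds for every quasi-resolving subcategory, $\Psi$ induces an equivalence
\begin{equation}\label{quot}
\CS_\CG(\La)/\CV\simeq\mmod\uG.
\end{equation}
Moreover $\Psi(\Om G\hookrightarrow P_G)=(-,\ul G)$. We call the indecomposable objects of these three forms \emph{exceptional}, and all other indecomposable objects \emph{ordinary}. By \eqref{quot}, the ordinary objects correspond bijectively to the non-projective indecomposable objects of $\mmod\uG$.

\section{Syzygies}
In this section we classify the objects of $\Gprj\uX$. We work under the following assumption until the examples in Section 5.

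\begin{setup}\label{setup}
Let $\CX$ be a quasi-resolving subcategory of $\mmod\La$ for which there is an integer $n\geq1$ with $\Om^{-1}\Om^nX\in\CX$ for all $X\in\CX$.
\end{setup}

This clearly holds if $\CX$ is closed under cosyzygies, as in \cite[Setup 4.7]{H}, or if some $\Om^m(\CX)$ is, as in the condition $(\mathbf G_m)$ of \cite{MT}. Example \ref{sharp} shows that the condition cannot simply be dropped.

\begin{lemma}
Every resolving subcategory satisfies Setup \ref{setup} with $n=1$.
\end{lemma}
\begin{proof}
Let $E$ be the push-out of $\Om X\to P_X$ and the minimal left projective approximation $\Om X\to Q$. There are exact sequences
$$0\to Q\to E\to X\to0\quad\text{and}\quad0\to P_X\to E\to\Om^{-1}\Om X\to0.$$
The first gives $E\in\CX$, and the second splits.
\end{proof}

Let $\CZ\subseteq\CX$ consist of the summands of modules $P\oplus\Om^nX$ with $P$ projective and $X\in\CX$. It is closed under $\Om$. Its objects embed into projective modules and have their cosyzygies in $\CX$.

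\begin{proposition}\label{key}
Let $\delta\colon0\to A\xrightarrow{f}B\xrightarrow{g}C\to0$ be an exact sequence in $\CX$ with $A,B\in\CZ$. Suppose that $F_\delta$ is reduced and that $\Ext^1(F_\delta,(-,\ul Y))=0$ for all $Y\in\CX$. Then $\Hom_\La(\delta,\La)$ is exact. Equivalently, the map
$$\Ext^1_\La(g,\La)\colon\Ext^1_\La(C,\La)\to\Ext^1_\La(B,\La)$$
is injective.
\end{proposition}
\begin{proof}
Let $a\colon A\to Q$ and $b\colon B\to Q'$ be the minimal left projective approximations. Both are injective. Pushing out $\delta$ along $a$ gives an exact sequence
$$\xi\colon\ 0\to Q\to Y\xrightarrow{\pi}C\to0$$
and a map $u\colon B\to Y$ such that $\pi u=g$ and $uf$ factors through $Q$.

We first check that $Y\in\CX$. The map $u$ is injective with cokernel $\Om^{-1}A$, so $b$ extends along $u$. This gives a morphism from $0\to B\to Y\to\Om^{-1}A\to0$ to $0\to B\to Q'\to\Om^{-1}B\to0$ which is the identity on $B$. Its right square yields an exact sequence
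$$0\to Y\to Q'\oplus\Om^{-1}A\to\Om^{-1}B\to0.$$
Hence $Y\in\CX$.

By \eqref{long}, the group $\Ext^1(F_\delta,(-,\ul Y))$ is the homology of
$$\uHom_\La(C,Y)\to\uHom_\La(B,Y)\to\uHom_\La(A,Y).$$
It vanishes and $\ul{uf}=0$, so $\ul u=\ul{hg}$ for some $h\colon C\to Y$. Put $e=1-\ul{\pi h}\in\ul{\End}_\La(C)$. Then $e\ul g=\ul g-\ul{\pi u}=0$, so $(-,e)$ factors through the reduced functor $F_\delta$. Therefore $e$ is radical and $\ul{\pi h}$ is invertible.

The functor $\Ext^1_\La(-,Q)$ is defined on the stable category, so pulling back along $\pi h$ is an automorphism of $\Ext^1_\La(C,Q)$. But the pull-back of $\xi$ along $\pi$ splits. Thus $\xi$ splits, which means that $a$ factors through $f$. Since $a$ is a left approximation, every map $A\to\La$ factors through $f$.
\end{proof}

Sequences which remain exact under $\Hom_\La(-,\La)$ are known as perfect exact sequences; see \cite{N}. Over commutative rings, the vanishing of extensions by projective functors for \emph{all} functors at once was related to the vanishing of $\Ext^{>0}_\La(\CX,\La)$ in \cite[Theorem 4.2]{Y} and in \cite{MT}. Proposition \ref{key} concerns a single functor.

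\subsection{Gorenstein projective functors}

\begin{theorem}\label{class}
If $\delta$ is a short exact sequence in $\CG$, then $F_\delta\in\Gprj\uX$. Conversely, let $F\in\Gprj\uX$ be reduced. Then all terms of the minimal projective resolution of $F$ in $\mmod\uX$ are represented by modules in $\CG$, and $F\simeq F_\delta$ for a short exact sequence $\delta$ in $\CG$.
\end{theorem}
\begin{proof}
Let $\delta\colon0\to A\to B\to C\to0$ lie in $\CG$. Rotating the associated triangle in both directions gives a complex
$$\cdots\to\Om C\to A\to B\to C\to\Om^{-1}A\to\Om^{-1}B\to\cdots$$
in $\uG$. Up to isomorphism, any two consecutive maps come from a short exact sequence in $\CG$. By \eqref{long} and Lemma \ref{perp}(1), the complex becomes exact under $\uHom_\La(X,-)$ and under $\uHom_\La(-,X)$ for every $X\in\CX$. It therefore defines a totally acyclic complex in $\mmod\uX$, and $F_\delta$ is one of its cycles.

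Now let $F\in\Gprj\uX$ be reduced. There are exact sequences
$$0\to F_{i+1}\to(-,\ul{X_i})\to F_i\to0\qquad(i\in\mathbb Z)$$
with $F_0=F$ and with every $F_i$ reduced and Gorenstein projective. For $i\geq0$, take projective covers. Their kernels are reduced because projective functors are injective in $\Gprj\uX$. For $i<0$, embed $F_{i+1}$ into a projective functor with Gorenstein projective cokernel, and split off the projective summands of the cokernel. We choose the modules $X_i$ without non-zero projective summands.

The resulting morphisms $d_i\colon X_i\to X_{i-1}$ of $\uX$ are radical, since $(-,d_i)$ factors through $F_i$. So the functors $(-,\ul{X_j})$ with $j\geq i$ form the minimal projective resolution of $F_i$. For each $i$, choose an exact sequence
$$\delta_i\colon\ 0\to A_i\to X_{i+1}\oplus P_{X_i}\to X_i\to0$$
whose epimorphism represents $d_{i+1}$. Then $F_{\delta_i}\simeq F_i$.

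\emph{Step 1: the modules $X_i$ and $A_i$ lie in $\CZ$.}
The resolution \eqref{long} attached to $\delta_i$ is the direct sum of the minimal one and a contractible complex. By the Krull-Schmidt property, the contractible complex vanishes in degrees $0$ and $1$. Hence there are isomorphisms in $\uX$
\begin{equation}\label{extra}
A_i\simeq X_{i+2}\oplus J_i,\qquad\Om X_i\simeq X_{i+3}\oplus J_i\oplus J_i'.
\end{equation}
Here the identity of $J_i$ is a direct summand of $w\colon\Om X_i\to A_i$, and the identity of $J_i'$ is a direct summand of $\Om d_{i+1}$. By iteration, $X_i$ is stably a summand of $\Om^nX_{i-3n}$. So all the modules $X_i$, $\Om X_i$ and $A_i$ lie in $\CZ$.

\emph{Step 2: $\Ext^1_\La(X_i,\La)=0$.}
By Step 1, Proposition \ref{key} applies to every $\delta_i$. Thus both maps in
$$\Ext^1_\La(X_i,\La)\to\Ext^1_\La(X_{i+1},\La)\to\Ext^1_\La(X_{i+2},\La)$$
are injective. Their composite is induced by $d_{i+1}d_{i+2}=0$, which proves the claim.

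\emph{Step 3: $\Om X_i\simeq X_{i+3}$ in $\mmod\La$.}
By Step 2 and Lemma \ref{perp}(2), the functor $\Om$ is fully faithful on the subcategory of $\uX$ additively generated by the $X_j$. Hence $\Om d_{i+1}$ is radical, and $J_i'=0$ in $\uX$.

Let $s\colon A_i\to\Om X_i$ be any morphism in $\uX$, and write $sw=\Om e$ with $e\in\ul{\End}_\La(X_i)$. Then $\Om(ed_{i+1})=sw\circ\Om d_{i+1}=0$, so $ed_{i+1}=0$. It follows that $(-,e)$ factors through the reduced functor $F_i$. So $e$ is radical, hence nilpotent, and $sw$ is nilpotent too. As $s$ was arbitrary, $w$ is radical, and $J_i=0$ in $\uX$.

Now \eqref{extra} gives a stable isomorphism $\Om X_i\simeq X_{i+3}$. Neither module has a non-zero projective summand, so they are isomorphic.

\emph{Step 4: conclusion.}
We have exact sequences $0\to X_{i+3}\to P_{X_i}\to X_i\to0$ for all $i\in\mathbb Z$, and they remain exact under $\Hom_\La(-,\La)$ by Step 2. Splicing them gives three totally acyclic complexes whose cycles are the modules $X_i\in\CX$. Thus $X_i\in\CG$ for all $i$. Since $\CG$ is resolving, $\delta_0$ lies in $\CG$.
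\end{proof}

\subsection{The extension functor}
\begin{construction}
As in \cite[Construction 4.6]{H}, let $\Up\colon\mmod\uG\to\mmod\uX$ be the right exact functor which sends the functor on $\uG$ represented by $G$ to the functor on $\uX$ represented by $G$. It comes from the left adjoint of restriction, and restricting $\Up H$ to $\uG$ gives back $H$. Hence it is fully faithful \cite[Section 3]{Au}.
\end{construction}

\begin{theorem}\label{ext}
The functor $\Up$ is exact, takes values in $\Gprj\uX$, and induces isomorphisms $\Ext^i(H,H')\simeq\Ext^i(\Up H,\Up H')$ for all $i\geq0$. The indecomposable objects of $\Gprj\uX$ outside its essential image are exactly the functors $(-,\ul X)$ with $X\in\CX$ indecomposable and $X\notin\CG$. The induced functor $\umod\uG\to\uGprj\uX$ is a triangle equivalence.
\end{theorem}
\begin{proof}
Every $H\in\mmod\uG$ comes from a short exact sequence $\delta$ in $\CG$. The functor $\Up$ sends the resolution \eqref{long} formed over $\uG$ to the one formed over $\uX$. So its higher left derived functors vanish, and it is exact. Together with full faithfulness, this gives the assertion on extension groups.

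By Theorem \ref{class}, $\Up$ takes values in $\Gprj\uX$ and its essential image contains every reduced object of $\Gprj\uX$. If $(-,\ul X)\simeq\Up H$, then $(-,\ul X)$ is a quotient, hence a summand, of some $(-,\ul G)$ with $G\in\CG$. So $X\in\CG$.

Since $\Up$ is exact and preserves projectives, it induces a triangle functor between the stable categories. This functor is full and dense by the above. Let $P\to H'$ be a projective cover. A morphism $\Up H\to\Up H'$ which factors through a projective functor factors through $\Up P\to\Up H'$. Hence the induced functor is also faithful.
\end{proof}

This proves Theorem \ref{main}(1). Recall that an algebra is \emph{CM-finite} if it has only finitely many indecomposable Gorenstein projective modules up to isomorphism, and \emph{CM-free} if all of them are projective. We write $\Ind\CC$ for the set of isomorphism classes of indecomposable objects of $\CC$. Theorem \ref{ext} and \eqref{quot} give at once the following counterpart of \cite[Corollary 4.12]{H}.

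\begin{corollary}\label{finite}
Let $\La$ be any representation-finite Artin algebra, and put $\mathsf A=\Aus(\umod\La)$ and $\mathsf B=\Aus(\uGprj\La)$. Then
$$|\Ind\Gprj\mathsf A|=|\Ind\mmod\mathsf B|+|\Ind\mmod\La|-|\Ind\Gprj\La|.$$
The algebra $\mathsf A$ is CM-finite if and only if $\mathsf B$ is representation-finite, if and only if $T_2(\La)$ is CM-finite. It is CM-free if and only if $\mathsf B$ is semisimple.
\end{corollary}

Nitsche \cite{N} showed that a stable equivalence between algebras without nodes induces a triangle equivalence on stable Gorenstein projective modules if it and its inverse preserve perfect exact sequences. He verified this condition for representation-finite algebras. The next result applies to every stable equivalence. Call a non-projective indecomposable module $G\in\Gprj\La$ \emph{isolated} if every radical morphism to $G$ in $\uGprj\La$ is zero.

\begin{corollary}\label{stable}
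Let $\La$ and $\La'$ be Artin algebras. Every additive equivalence $\umod\La\simeq\umod\La'$ induces a bijection between the non-isolated, non-projective indecomposable Gorenstein projective modules over $\La$ and over $\La'$. It also induces a triangle equivalence $\umod(\uGprj\La)\simeq\umod(\uGprj\La')$.
\end{corollary}
\begin{proof}
Let $X$ be a non-projective indecomposable module. For a non-zero radical morphism $d\colon Y\to X$ in $\umod\La$, the functor $\Cok(-,d)$ is indecomposable and non-projective, with projective cover $(-,\ul X)$. By Theorem \ref{class}, some such cokernel is Gorenstein projective if and only if $X$ is Gorenstein projective and not isolated. The former condition depends only on the additive category $\umod\La$. The second assertion follows from Theorem \ref{ext}.
\end{proof}

Isolated modules have to be excluded. Over a field, $k[t]/(t^2)$ is stably equivalent to the path algebra of type $\mathbb A_2$, which is CM-free.

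\section{Almost split sequences}
We now transfer almost split sequences along $\Psi$ and $\Up$ without assuming that they exist. Each of $\CG$, $\CS_\CG(\La)$, $\mmod\uG$ and $\Gprj\uX$ is a Krull-Schmidt exact category. Such a category \emph{has almost split sequences} if every indecomposable object which is not Ext-projective ends one, and every indecomposable object which is not Ext-injective starts one.

We use the following standard facts and their duals; see \cite{AS} and \cite[Sections 2 and 3]{INP}. An almost split sequence is determined by its last term. An exact sequence with indecomposable first term and right almost split epimorphism is almost split. An indecomposable object which is not Ext-projective ends an almost split sequence as soon as it is the target of a right almost split morphism.

\begin{lemma}\label{fulldense}
Let $\Phi\colon\CC\to\CD$ be a full and dense additive functor. Let $Z\in\CC$ have local endomorphism ring, with $\Phi Z\neq0$. Then a morphism $g$ with target $Z$ is a retraction if and only if $\Phi g$ is one. If $g$ is right almost split, then so is $\Phi g$. The dual statements also hold.
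\end{lemma}
\begin{proof}
The ring $\End(\Phi Z)$ is a non-zero quotient of the local ring $\End(Z)$. So an endomorphism of $Z$ is invertible if and only if its image is. Together with fullness this gives the first claim. The second follows since, up to isomorphism, every morphism to $\Phi Z$ is the image of a morphism to $Z$.
\end{proof}

\subsection{Transfer between $\CS_\CG(\La)$ and $\mmod\uG$}
The second part of the next proposition is proved in \cite[Proposition 5.6]{H} under assumptions which include contravariant finiteness and the existence of almost split sequences in $\CS_\CG(\La)$.

\begin{proposition}\label{arpsi}
\leavevmode
\begin{itemize}
\item[$(1)$] Every almost split sequence in $\mmod\uG$ is isomorphic to $\Psi\varepsilon$ for an almost split sequence $\varepsilon$ in $\CS_\CG(\La)$ with ordinary end terms.
\item[$(2)$] If $\varepsilon$ is an almost split sequence in $\CS_\CG(\La)$ ending at an ordinary object, then $\Psi\varepsilon$ is an almost split sequence.
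\end{itemize}
\end{proposition}
\begin{proof}
Consider any exact sequence $\eta\colon0\to\Psi\delta'\to E\to\Psi\delta\to0$. Apply the horseshoe lemma to the resolutions \eqref{short}, and then Yoneda's lemma. This gives a termwise split exact sequence
$$\varepsilon\colon\ 0\to\delta'\to\delta''\xrightarrow{p}\delta\to0$$
of complexes in $\CG$. The complex $\delta''$ is exact because $\delta'$ and $\delta$ are, and $\Psi\varepsilon\simeq\eta$.

Let $\eta$ be almost split, and choose $\delta'$ and $\delta$ ordinary. Then $p$ is not a retraction. Let $\sigma$ be a non-retraction with target $\delta=(A\to B)$. By Lemma \ref{fulldense} and fullness, $\Psi(\sigma-p\sigma')=0$ for some $\sigma'$. By \eqref{quot}, $\sigma-p\sigma'$ factors through an object of $\CV$. Morphisms from $(G\xrightarrow{1}G)$ and from $(0\to G)$ to $\delta$ are just maps $G\to A$ and $G\to B$. They lift along the termwise split epimorphism $p$. So $\sigma$ factors through $p$, which proves $(1)$.

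In $(2)$, let $\delta$ be the last term. By Lemma \ref{fulldense}, the non-projective indecomposable functor $\Psi\delta$ is the target of a right almost split morphism. So it ends an almost split sequence. Now apply $(1)$ and uniqueness.
\end{proof}

\subsection{Transfer between $\mmod\uG$ and $\Gprj\uX$}
With Theorem \ref{ext} available, the argument of \cite[Proposition 5.8]{H} applies in general.

\begin{proposition}\label{arup}
An exact sequence $\eta$ in $\mmod\uG$ is almost split if and only if $\Up\eta$ is almost split in $\Gprj\uX$. Every almost split sequence in $\Gprj\uX$ is isomorphic to one of this form.
\end{proposition}
\begin{proof}
The functor $\Up$ is fully faithful and exact. The indecomposable objects outside its essential image are projective and injective in $\Gprj\uX$, so they satisfy the required factorization conditions automatically. This gives the first claim. The end terms of an almost split sequence in $\Gprj\uX$ are not projective, so they lie in the essential image. The second claim follows because $\Up$ is bijective on $\Ext^1$.
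\end{proof}

\subsection{Existence}
For functorially finite subcategories, the existence of almost split sequences in monomorphism categories is treated in \cite{RS,HM,LZh}. Our category $\CG$ need not be functorially finite, and Section 6 shows that the following conditions can fail.

\begin{theorem}\label{exist}
The following conditions are equivalent.
\begin{itemize}
\item[$(a)$] $\CG$ has almost split sequences.
\item[$(b)$] $\CS_\CG(\La)$ has almost split sequences.
\item[$(c)$] $\mmod\uG$ has almost split sequences.
\item[$(d)$] $\Gprj\uX$ has almost split sequences.
\end{itemize}
\end{theorem}
\begin{proof}
The equivalence $(c)\Leftrightarrow(d)$ follows from Theorem \ref{ext} and Proposition \ref{arup}.

$(a)\Rightarrow(c)$. The category $\uG$ has Auslander-Reiten triangles, hence a Serre functor; see \cite[Theorem I.2.4]{RV}, and \cite{C} for artinian $k$. So the $k$-duals of the covariant and the contravariant representable functors are representable. Since $\uG$ has weak kernels and weak cokernels, it is a dualizing $k$-variety. The finitely presented functors on a dualizing variety form an abelian category with almost split sequences \cite{AR}.

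$(c)\Rightarrow(a)$. Let $G\in\CG$ be indecomposable and non-projective, and put $P=(-,\ul G)\in\mmod\uG$. We claim that $P$ has a largest proper subobject in $\mmod\uG$. We may assume that $P$ has a non-zero proper subobject, and we let $H$ be the quotient by it. Proper subobjects of $P$ consist of radical morphisms. Hence the sum of two proper subobjects of $P$, or of $H$, is proper. In particular $H$ is indecomposable, and it is not projective.

Let $\eta$ be the almost split sequence ending at $H$, with first term $H'$. Choose an exact sequence $0\to H'\to I\xrightarrow{q}J\to0$ with $I$ injective. Then $\eta$ is its pull-back along some $\varphi\colon H\to J$. The coset $L=\varphi+q\circ\Hom(H,I)$ does not contain $0$.

For a proper subobject $K$ of $H$, let $L_K$ be the set of elements of $L$ vanishing on $K$. Since $\eta$ splits over $K$, the map $\varphi|_K$ lifts to $I$, and the lift extends to $H$. So $L_K$ is non-empty. It is a coset of a submodule of the finite length $k$-module $\Hom(H,J)$. Choose $K$ so that this submodule has least length. Then $L_K=L_{K+K'}\subseteq L_{K'}$ for every proper $K'$. Any element of $L_K$ is therefore non-zero and vanishes on all proper subobjects of $H$. The preimage of its kernel in $P$ is the required subobject.

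This subobject is the image of $(-,\ul g)$ for some epimorphism $g\colon Y\to G$ in $\CG$, and $g$ is not a retraction. Every non-retraction to $G$ in $\CG$ factors through $g$ stably. It then factors through $g$ in $\CG$, since maps from projective modules do. So $g$ is right almost split.

The abelian category $(\mmod\uG)^{\mathrm{op}}$ has enough projectives, and these form $\uG^{\mathrm{op}}$. So it is equivalent to $\mmod(\uG^{\mathrm{op}})$. The same argument for the Frobenius category $\CG^{\mathrm{op}}$ gives a left almost split morphism starting at $G$.

$(b)\Rightarrow(c)$. Let $\delta$ be ordinary. Then $\Psi\delta$ ends a non-split exact sequence and starts another one. Lifting these as in the proof of Proposition \ref{arpsi} shows that $\delta$ is neither Ext-projective nor Ext-injective. Now apply Lemma \ref{fulldense} and its dual.

$(a)$ and $(c)\Rightarrow(b)$. Ordinary objects are covered by Proposition \ref{arpsi}(1). For $P$ projective, $(0\to P)$ and $(P\xrightarrow{1}P)$ are Ext-projective and Ext-injective. Each remaining exceptional object is attached to the last term $C$ of an almost split sequence $0\to A\to B\xrightarrow{g}C\to0$ in $\CG$. We construct right almost split morphisms to these objects, modelled on the sequences in \cite[Section 7]{RS} and \cite[Lemma 6.3]{H}. Let $\sigma$ be a non-retraction from $(A'\xrightarrow{f'}B')$ to the object in question, and put $C'=\Cok f'$.

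For the target $(0\to C)$, the component $v\colon B'\to C$ of $\sigma$ is not a retraction. So $v=gv'$, and $v'f'$ has image in $A$. Hence $\sigma$ factors through $(A\to B)\to(0\to C)$.

For the target $(C\xrightarrow{1}C)$, we have $\sigma=(vf',v)$, and $vf'$ is not a retraction. So $vf'=gu$ for some $u$. Fix a monomorphism $j\colon B\to Q$ with $Q$ projective and $\Cok j\in\CG$. Then $ju$ extends along $f'$. Hence $\sigma$ factors through
$$(g,[0\ 1])\colon\ \bigl(B\xrightarrow{[j\ g]^t}Q\oplus C\bigr)\to(C\xrightarrow{1}C).$$
The source lies in $\CS_\CG(\La)$, because the cokernel of $[j\ g]^t$ is an extension of $\Cok j$ by $C$.

For the target $\omega=(\Om C\hookrightarrow P_C)$, the induced map $C'\to C$ is not a retraction. Otherwise a section would lift to a morphism $\tau$ from $\omega$ such that $\sigma\tau$ induces the identity on $C$, and $\sigma\tau$ would be invertible. So $C'\to C$ factors through $g$, and $\sigma$ factors through the pull-back of $\omega$ along $g$.

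None of the three morphisms constructed is a retraction, since $g$ is not. So they are right almost split. The class of exceptional short exact sequences is self-dual, and the same constructions in $\CG^{\mathrm{op}}$ give the left almost split morphisms.
\end{proof}

Propositions \ref{arpsi} and \ref{arup} and Theorem \ref{exist} prove Theorem \ref{main}(2).

\section{Auslander-Reiten quivers}
For indecomposable objects $M,N$ of a Krull-Schmidt category $\CC$, put
$$\Irr_\CC(M,N)=\rad(M,N)/\rad^2(M,N).$$
The quiver $\Gamma(\CC)$ has vertex set $\Ind\CC$. It has an arrow $M\to N$ when this bimodule is non-zero, valued by its dimensions over the residue division rings of $\End(M)$ and $\End(N)$. This agrees with the definition by minimal almost split morphisms whenever these exist. The following is a precise form of Theorem \ref{main}(3).

\begin{theorem}\label{quiver}
Let $H,H'\in\mmod\uG$ be indecomposable, and let $X,Y\in\CX$ be indecomposable and non-projective. Write $\Irr$ for $\Irr_{\Gprj\uX}$.
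\begin{itemize}
\item[$(1)$] The functor $\Psi$ identifies the full valued subquiver of $\Gamma(\CS_\CG(\La))$ on the vertices outside $\CV$ with $\Gamma(\mmod\uG)$.
\item[$(2)$] $\Irr(\Up H,\Up H')\simeq\Irr_{\mmod\uG}(H,H')$. Both sides vanish if $H$ and $H'$ are projective.
\item[$(3)$] If $X\notin\CG$ and $H$ is not projective, then there is no arrow in either direction between $(-,\ul X)$ and $\Up H$.
\item[$(4)$] If $X\notin\CG$ or $Y\notin\CG$, then $\Irr((-,\ul X),(-,\ul Y))\simeq\Irr_\CX(X,Y)$.
\end{itemize}
\end{theorem}
\begin{proof}
Between indecomposable objects outside $\CV$, a morphism which factors through $\CV$ lies in $\rad^2$. So $(1)$ follows from \eqref{quot}. For the same reason, $\Irr_\CX(X,Y)=\Irr_{\uX}(X,Y)$.

Let $H$ be non-projective. Applying $\Up$ to its projective cover and its injective envelope gives radical morphisms
\begin{equation}\label{hull}
(-,\ul G)\xrightarrow{p}\Up H\xrightarrow{\iota}(-,\ul{G'}),\qquad G,G'\in\CG.
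\end{equation}
Every morphism from a projective functor to $\Up H$ factors through $p$. Every morphism from $\Up H$ to a projective functor factors through $\iota$, because $\Cok\iota$ is Gorenstein projective. If $X\notin\CG$, all morphisms between $(-,\ul X)$ and an object in the image of $\Up$ are radical. This proves $(3)$.

Full embeddings preserve and reflect radical morphisms. So for $(2)$ and $(4)$ it suffices to compare $\rad^2$. It is spanned by composites of two radical morphisms through an indecomposable object, and the indecomposable objects are listed in Theorem \ref{ext}.

For $(2)$, suppose first that $H$ and $H'$ are projective, hence injective. A radical morphism $H\to H'$ is then neither a monomorphism nor an epimorphism. Factoring it through its image shows that it lies in $\rad^2$, so both sides vanish.

In the other cases, we must show that each composite $\Up H\to(-,\ul Z)\to\Up H'$, with $Z\notin\CG$ indecomposable, comes from $\rad^2(H,H')$. If $H$ is not projective, the composite is $\iota$ followed by a morphism $(-,\ul{G'})\to(-,\ul Z)\to\Up H'$. Both factors are radical and lie in the image of $\Up$. If $H'$ is not projective, use its projective cover in the same way.

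For $(4)$, consider a composite $(-,\ul X)\to\Up H\to(-,\ul Y)$ with $H$ indecomposable and non-projective. By \eqref{hull} it is induced by a composite $X\to G\to G'\to Y$ in $\uX$. The middle morphism corresponds to $\iota p$ and is radical. By assumption, one of the outer morphisms is radical too. So the composite lies in $\rad^2_{\uX}(X,Y)$.
\end{proof}

In the rest of the paper $k$ is a field. Our first example lies outside the scope of \cite[Corollary 1.1]{H} and \cite[Theorem 1.4]{MT}. The Gorenstein projective modules over Nakayama algebras are known \cite{CY,R}, but we include the short computation.

\begin{example}\label{nakayama}
Let $\La$ be the cyclic Nakayama algebra with simple modules $S_a$, $a\in\mathbb Z/3$, whose projective modules $P_0,P_1,P_2$ have lengths $9,8,9$. Write $M(a,b)$ for the uniserial module with composition factors $S_a,S_{a+1},\dots,S_{b-1}$, read from the top. Put $\phi(a)=a+8$ if $a\equiv1\pmod3$, and $\phi(a)=a+9$ otherwise. Then $P_a=M(a,\phi(a))$ and $\Om M(a,b)=M(b,\phi(a))$.

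Let $M(a,b)$ be Gorenstein projective and not projective. It is a second syzygy, so $a$ and $b$ are values of $\phi$, and $a,b\not\equiv1$. For $2\leq b\leq8$ there is a non-split exact sequence
$$0\to P_1\to P_0\oplus M(1,b)\to M(0,b)\to0.$$
So $a\not\equiv0$, and passing to the syzygy gives $b\not\equiv0$. This leaves $G_1=M(2,5)$ and $G_2=M(2,8)$. Both $P_2$ and $\Hom_\La(P_2,\La)$ are free over $\End_\La(P_2)=k[t]/(t^3)$. Hence the complex with terms $P_2$ and differentials alternately $t$ and $t^2$ is totally acyclic, and $G_1,G_2$ are indeed Gorenstein projective.

For $a=0,2$, the functor $-\otimes_{k[t]/(t^3)}P_a$ is an exact full embedding of $\mmod k[t]/(t^3)$ with image
$$\mathcal W_a=\add\bigl(M(a,a+3)\oplus M(a,a+6)\oplus P_a\bigr).$$
It preserves projective covers, so it is also fully faithful on the stable categories. Therefore $\mathsf B$ is the stable Auslander algebra of $k[t]/(t^3)$. This is the cyclic Nakayama algebra with two simple modules and radical square zero, which has four indecomposable modules.

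The algebra $\La$ has $26$ indecomposable modules, five of them Gorenstein projective. By Corollary \ref{finite}, $\Gprj\mathsf A$ has $25$ indecomposable objects. Exactly two of them, say $T_1$ and $T_2$, are not projective. By Theorem \ref{quiver}, its Auslander-Reiten quiver is obtained from that of $\La$ by deleting the three projective vertices and attaching the cycle
$$G_1\to T_1\to G_2\to T_2\to G_1.$$

The algebra $\mathsf A$ is not Gorenstein. To see this, let $d$ be the stable class of the surjection $M(0,6)\to M(0,3)$. Computing in $\mathcal W_0$, we find that $d$ is non-zero and radical, and that $\Om^2d\simeq d$. So $F=\Cok(-,d)$ is reduced and, by \eqref{long}, is its own sixth syzygy up to projective summands. By Theorem \ref{class} it is not Gorenstein projective. Hence its Gorenstein projective dimension is infinite.
\end{example}

\begin{example}\label{sharp}
Over the same algebra, let $\CX'=\add(\La\oplus M(0,3)\oplus M(0,6))$. Up to projective summands, the kernel of an epimorphism depends only on its stable class. Every morphism of $\ul{\CX'}$ is represented by an epimorphism in $\mathcal W_0$, so $\CX'$ is quasi-resolving. The algebra $\Aus(\ul{\CX'})\simeq\mathsf B$ is self-injective and not semisimple, so $\Gprj\ul{\CX'}$ has non-projective objects. Yet all Gorenstein projective modules in $\CX'$ are projective. Thus Theorem \ref{main} does not extend to all quasi-resolving subcategories.
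\end{example}

\section{Realization by module categories}
We turn to Theorem \ref{negative}. Let $R=k[x,y]/(x,y)^2$, with maximal ideal $\mathfrak m$, so that $\La=R[z]/(z^2)$. We treat the Gorenstein projective $\La$-modules as differential $R$-modules, as Ringel and Zhang \cite{RZ2} do for path algebras. It is known from Takahashi's work \cite{T} that $\Gprj\La$ is not contravariantly finite. What we need is an obstruction at \emph{every} non-projective indecomposable object, so that discarding finitely many objects cannot remove it.

\begin{proposition}\label{nosink}
The category $\Gprj\La$ has infinitely many isomorphism classes of non-projective indecomposable objects. None of these objects is the target of a right almost split morphism in $\Gprj\La$.
\end{proposition}
\begin{proof}
Let $\CD$ be the category of finite-dimensional modules over the free algebra $k\langle s,t\rangle$. For $V\in\CD$, the endomorphism $d=x\otimes s+y\otimes t$ of $R\otimes_kV$ has square zero. Let $M(V)$ be the $\La$-module $R\otimes_kV$ on which $z$ acts as $d$.

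For $u,v\in R\otimes_kV$ we have $(z\mp d)(u+zv)=\mp du+z(u\mp dv)$ in $\La\otimes_kV$. So the kernel of $z\mp d$ is the image of $z\pm d$. The complex with terms $\La\otimes_kV$ and differentials alternately $z-d$ and $z+d$ is therefore exact. Its $\La$-dual has the same form, with $s$ and $t$ transposed. Hence $M(V)=\Cok(z-d)$ is Gorenstein projective.

Conversely, let $M\in\Gprj\La$ have no non-zero free summand. Since $\La$ is free over $R$ and $\La\simeq\Hom_R(\La,R)$, the module $M$ is Gorenstein projective over $R$. A Gorenstein projective $R$-module without free summands embeds into the radical of a free module, so it is semisimple. It is then zero, as $\Ext^1_R(k,R)\neq0$. Thus $M$ is free over $R$.

Suppose that $zm\notin\mathfrak mM$ for some $m\in M$. Then $m$ and $zm$ are linearly independent modulo $\mathfrak mM$. So the map $\La\to M$, $1\mapsto m$, is a split monomorphism over $R$. It splits over $\La$ too, because $\La\simeq\Hom_R(\La,R)$. This is a contradiction. Hence $zM\subseteq\mathfrak mM$, and $M\simeq M(V)$ for some $V$.

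An $R$-linear map $h\colon M(V)\to M(W)$ has the form $1\otimes h_0+x\otimes h_1+y\otimes h_2$. It is $\La$-linear if and only if $h_0$ is a morphism in $\CD$, and it is invertible if and only if $h_0$ is. If $h$ factors through a free $\La$-module, then $h_0=0$. Indeed, modulo $\mathfrak m$ the first factor takes values in the kernel of $z$ on a free $k[z]/(z^2)$-module. This kernel is the image of $z$, and the second factor kills it.

Thus $M(V)\mapsto V$ and $h\mapsto h_0$ define a full and dense functor
$$\Gprj\La\to\uGprj\La\to\CD.$$
It gives a bijection from the non-projective indecomposable objects to the indecomposable objects of $\CD$. There are infinitely many simple objects in $\CD$, for instance the modules $k[s]/(p)$ with $p$ irreducible and $t$ acting as zero. This proves the first assertion.

By Lemma \ref{fulldense}, it remains to show that no indecomposable $V\in\CD$ is the target of a right almost split morphism $g\colon E\to V$. Given such a $g$, choose a simple module $S$ which is not a composition factor of $E$. The space $\Ext^1_\CD(V,S)$ is the cokernel of a linear map $\Hom_k(V,S)\to\Hom_k(V,S)^2$, so it is non-zero. Take a non-split exact sequence $0\to S\to W\to V\to0$. Its epimorphism factors through $g$ by a map $W\to E$. This map kills $S$, so it induces a section of $g$, a contradiction.
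\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Suppose that $\Phi\colon\mmod\Delta\to(\Gprj\La)/\add U$ is full and dense. By Proposition \ref{nosink}, there is a non-projective indecomposable $M\in\Gprj\La$ outside $\add U$. Its endomorphism ring in the quotient is local, so $M\simeq\Phi N$ for an indecomposable $\Delta$-module $N$.

The module $N$ is the target of a right almost split morphism in $\mmod\Delta$. By Lemma \ref{fulldense}, some morphism $g\colon E\to M$ of $\Gprj\La$ becomes right almost split in the quotient. Let $u\colon U'\to M$ be a right $\add U$-approximation. Neither $g$ nor $u$ is a retraction, so $[g\ u]\colon E\oplus U'\to M$ is not one. Every non-retraction to $M$ factors through $g$ modulo a morphism which factors through $\add U$. It therefore factors through $[g\ u]$. So $[g\ u]$ is right almost split in $\Gprj\La$, contrary to Proposition \ref{nosink}.
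\end{proof}

In particular, for this algebra there is no equivalence $(\Gprj\La)/\add U\simeq(\mmod\Delta)/\add V$ for any $\Delta$, $U$ and $V$. Nor is there a fully faithful additive functor $\mmod\Delta\to\Gprj\La$ which misses only finitely many indecomposable objects.

The obstruction used here disappears over a Gorenstein algebra, since its Gorenstein projective modules have almost split sequences. We leave open whether Hafezi's question has a positive answer when it is restricted to Gorenstein algebras.

\end{document}
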